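\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title[Diameter estimates via envelopes]{Diameter estimates in big cohomology classes via plurisubharmonic envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform diameter, non-collapsing and Sobolev estimates of Nguyen and Vu for K\"ahler metrics in big cohomology classes. It rests on counting the Monge-Amp\`ere mass of one plurisubharmonic envelope. It does not use Yau's theorem, Ko{\l}odziej's $L^\infty$-estimate, Green's functions or any approximation of the metric, and it shows that the hypothesis of minimal singularities is unnecessary.
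\end{abstract}

\maketitle

\noindent {\bf Classification AMS 2020}: 32U15, 32Q15, 53C23.

\smallskip
\noindent {\bf Keywords:} closed positive current, diameter, Sobolev inequality, plurisubharmonic envelope, contact set.

\section{Introduction}

To extract a Gromov-Hausdorff limit from a family of metrics, it is enough to bound their diameters from above and the normalized volumes of their balls from below. Guo, Phong, Song and Sturm \cite{GPSS24a,GPSS23} discovered that for K\"ahler metrics these bounds, and even a Sobolev inequality, follow from control of the cohomology class and of the volume form, with no information on curvature. A non-degeneracy assumption on the volume form was removed in \cite{GPSS24b,GT25,Vu26}. Nguyen and Vu \cite{NV24} then extended the theory to singular metrics in big cohomology classes. We give a short and direct proof of their theorem.

Let $(X,\omega_X)$ be a connected compact K\"ahler manifold of dimension $n\ge 1$. Given $p>1$ and $A,B>0$, let $\W(X,\omega_X,p,A,B)$ be the set of closed positive $(1,1)$-currents $T$ on $X$ such that
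\begin{itemize}
\item[(i)] $T$ is a smooth K\"ahler form on the complement $U_T$ of a proper analytic subset;
\item[(ii)] $\{T\}\cdot\{\omega_X\}^{n-1}\le A$;
\item[(iii)] $V_T^{-1}T^n=f_T\,\omega_X^n$ on $U_T$ with $\|f_T\|_{L^p(\omega_X^n)}\le B$, where $V_T:=\int_{U_T}T^n$.
\end{itemize}
The class $\W_{\rm big}$ of \cite{NV24} consists of those $T$ which, in addition, have minimal singularities in a big class. We will not need this extra assumption.

Write $(\widehat X,d_T)$ for the metric completion of the Riemannian manifold $(U_T,T)$ and $B_T(x,r)$ for its open balls, and put $\vol_T(E):=\int_{E\cap U_T}T^n$. When $n=1$, we read $\frac n{n-1}$ as $+\infty$. For $T\in\W_{\rm big}$, the following statement is the main result of Nguyen and Vu \cite[Theorem 1.1]{NV24}.

\begin{theorem}\label{th-diam}
Let $1<q<\frac{n}{n-1}$. Every $T\in\W(X,\omega_X,p,A,B)$ satisfies
\[
\diam(\widehat X,d_T)\le C_1\qquad\text{and}\qquad
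\frac{\vol_T(B_T(x,r))}{V_T}\ge C_2\,r^{\frac{2q}{q-1}}
\]
for all $x\in\widehat X$ and $0<r\le\diam(\widehat X,d_T)$. The constant $C_1$ depends only on $\omega_X,n,p,A,B$, and $C_2>0$ depends only on these data and $q$.
\end{theorem}

As in \cite{NV24}, it is deduced from Sobolev inequalities, which for $T\in\W_{\rm big}$ are \cite[Theorem 1.2]{NV24}. Let $W^{1,2}_T(X)$ be the space of functions $u\in W^{1,2}_{\rm loc}(U_T)$ for which $\int_{U_T}u^2\,T^n$ and $\int_{U_T}du\wedge\dc u\wedge T^{n-1}$ are finite, and let $\overline u:=V_T^{-1}\int_{U_T}u\,T^n$.

\begin{theorem}\label{th-sob}
Let $1<q<\frac n{n-1}$. There is a constant $C=C(\omega_X,n,p,A,B,q)$ such that, for all $T\in\W(X,\omega_X,p,A,B)$ and $u\in W^{1,2}_T(X)$,
\begin{align}
\Big(\frac1{V_T}\int_{U_T}|u-\overline u|^{2q}\,T^n\Big)^{1/q}
&\le \frac{C}{V_T}\int_{U_T}du\wedge\dc u\wedge T^{n-1},\label{eq-sob1}\\
\Big(\frac1{V_T}\int_{U_T}|u|^{2q}\,T^n\Big)^{1/q}
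&\le \frac{C}{V_T}\int_{U_T}\big(du\wedge\dc u\wedge T^{n-1}+u^2\,T^n\big).\label{eq-sob2}
\end{align}
\end{theorem}

Let us describe the earlier proofs. In \cite{NV24}, Green's functions of smooth metrics are estimated first. The resulting Sobolev inequality is carried over to $T$ by means of Demailly's approximation, resolution of singularities, and the existence, $L^\infty$ and stability theory of Monge-Amp\`ere equations with prescribed singularities. For smooth K\"ahler metrics, the shortest proof we know is the recent one of Guo, Song and Sturm \cite{GSS26a}, which replaces Green's functions by an $L^\infty$-estimate for the Poisson equation. It still relies on two deep theorems: Yau's theorem, to solve an auxiliary Monge-Amp\`ere equation, and a version of Ko{\l}odziej's estimate \cite{Ko98} that is uniform in the K\"ahler class, to bound the solution. (The new proof of Ko{\l}odziej's estimate in \cite{GSS26b} also goes through Yau's theorem.) Currents with unbounded potentials are not treated in \cite{GSS26a}.

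Our proof uses neither of these two theorems, and it works with $T$ itself. Write $T=\theta+\ddc\varphi$. Suppose that $w\ge0$ vanishes outside an open set $\Omega$ carrying at most half of the volume, and that its Laplacian is small in $L^n(\Omega)$. Let $v$ be the largest $\theta$-plurisubharmonic ($\theta$-psh) function below $\varphi-w$. By the arithmetic-geometric mean inequality, $\Omega$ carries at most three quarters of the Monge-Amp\`ere mass of $v$. The remaining quarter forces $v=\varphi$ on a set of definite volume. So $\sup_X v$ is bounded below, and $w\le -v$ inherits the integrability of $\theta$-psh functions. Applying this to an extremal function for the Sobolev quotient of $\Omega$ gives the Sobolev inequality by one use of H\"older's inequality. The only uniform estimate that we quote is the integrability of normalized $\omega_X$-psh functions. The other tools are qualitative: textbook elliptic theory and four basic facts listed in Section \ref{sec-env}.

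Several ideas are borrowed. Counting mass on a contact set is the Alexandrov-Bakelman-Pucci method; see \cite{Cab08,Br26} for its use in geometric inequalities and \cite{DD19,Liu24} for complex versions. Guedj and Lu \cite{GL25} showed that envelopes and integrability of quasi-psh functions suffice for $L^\infty$-estimates of Monge-Amp\`ere potentials. That the geometric estimates depend only on an integrability condition was observed in \cite{NV24}. The reduction by a median, and the use of Minkowski's inequality in $L^n$ to exploit the gap between $2^{-1/n}$ and $1$, appear in \cite{GSS26a}. The subcritical minimization goes back to Yamabe \cite{Ya60}, and the passage from a Sobolev inequality to volumes of balls to Akutagawa \cite{Ak94} and Carron \cite{Car96}. Our contribution is the envelope estimate of Proposition \ref{pro-key} and its use in place of the auxiliary Monge-Amp\`ere equation.

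Both theorems are proved in Sections \ref{sec-env}--\ref{sec-sob}. Section \ref{sec-ent} records two by-products, which extend optimal estimates of Zhang and Zhang \cite{ZZ26a,ZZ26b} to singular metrics.

\section{Monge-Amp\`ere measures of envelopes}\label{sec-env}

This section contains standard material. Fix a closed positive $(1,1)$-current $T$ satisfying (i), and put $U:=U_T$, $V:=V_T$ and $\mu:=V^{-1}\one_U T^n$. Let $\theta$ be a smooth closed real $(1,1)$-form in the class of $T$, and set $\theta_v:=\theta+\ddc v$, where $\ddc=\frac i\pi\partial\bar\partial$. Then $T=\theta_\varphi$ for a $\theta$-psh function $\varphi$ with $\sup_X\varphi=0$, and $\varphi$ is smooth on $U$.

We only multiply currents with locally bounded potentials, in the sense of Bedford and Taylor. The following facts will be used.
\begin{itemize}
\item[(F1)] (Balayage, \cite[Proposition 9.1]{BT82}.) Let $a$ be a locally bounded psh function on an open set $G\subset\mathbb C^n$ and let $\mathbb B\Subset G$ be a ball. There is a psh function $\tilde a\ge a$ on $G$ with $\tilde a=a$ outside $\mathbb B$ and $(\ddc\tilde a)^n=0$ in $\mathbb B$.
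\item[(F2)] (Demailly's inequality, see \cite[Chapter 3]{GZ17}.) For locally bounded psh functions $a,b$, one has $\one_{\{a\ge b\}}(\ddc a)^n\le(\ddc\max\{a,b\})^n$.
\item[(F3)] (\cite[Proposition 1.6]{BEGZ10}.) If $T_1,\dots,T_n$ are closed positive $(1,1)$-currents on $X$ whose potentials are locally bounded on $U$, then $\int_U T_1\wedge\dots\wedge T_n<\infty$. In particular, $V<\infty$ and $\mu$ is a probability measure.
\item[(F4)] (\cite[Lemma 2.1]{DP04}.) There is an $\omega_X$-psh function $\rho\le0$ which is smooth on $U$ and equal to $-\infty$ on $X\setminus U$.
\end{itemize}

The singular set of $T$ is handled by one sequence of cut-off functions. Let $\chi$ be a smooth convex function on $\mathbb R$ with $\chi=0$ on $(-\infty,-2]$, $\chi(0)=1$ and $0\le\chi'\le1$. The functions $\chi_k:=\chi(\rho/k)$ are smooth with compact support in $U$, and
\begin{equation}\label{eq-cutoff}
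0\le\chi_k\nearrow1\ \text{ on }U,\qquad \ddc\chi_k\ge-\omega_X/k.
\end{equation}

\begin{lemma}\label{le-env}
Let $w\ge0$ be a continuous function on $X$, and let
\[
v:=\sup\{\psi\in\PSH(X,\theta):\psi\le\varphi-w\}.
\]
Then $v$ is $\theta$-psh, $\varphi-\max_X w\le v\le\varphi-w$, and
\[
\int_{U\cap\{v=\varphi-w\}}\theta_v^n\ge V.
\]
\end{lemma}

\begin{proof}
Put $h:=\varphi-w$ and $M:=\max_X w$. The function $\varphi-M$ is a competitor in the definition of $v$. Since $h$ is upper semicontinuous, the upper semicontinuous regularization of $v$ is also a competitor, so it equals $v$. This gives the first two assertions.

Let $x\in U$ with $v(x)<h(x)$, and write $\theta=\ddc g$ near $x$. As $h$ is continuous on $U$, a small ball $\mathbb B$ around $x$ satisfies $\sup_{\overline{\mathbb B}}(v+g)<\inf_{\overline{\mathbb B}}(h+g)$. Apply (F1) to $a=v+g$. By the maximum principle $\tilde a-g\le h$ in $\mathbb B$, so $\tilde a-g$, extended by $v$, is a competitor. Hence it equals $v$, and $\theta_v^n=0$ in $\mathbb B$. Thus $\theta_v^n$ has no mass on $U\cap\{v<h\}$.

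It remains to see that $\int_U\theta_v^n\ge V$. On $U$ we have $\theta_v^n-T^n=\ddc(\eta R)$, where $\eta:=v-\varphi+M$ takes values in $[0,M]$ and $R:=\sum_{j=0}^{n-1}\theta_v^j\wedge T^{n-1-j}$ is closed and positive. By \eqref{eq-cutoff},
\[
\int_U\chi_k\,(\theta_v^n-T^n)=\int_U\eta\,\ddc\chi_k\wedge R\ge-\frac Mk\int_U\omega_X\wedge R.
\]
The last integral is finite by (F3). Let $k\to\infty$.
\end{proof}

The next lemma is the easy half of a known description of Monge-Amp\`ere measures on contact sets; see \cite{Be09,DT21}.

\begin{lemma}\label{le-contact}
Let $v$ be a locally bounded $\theta$-psh function on an open set $G\subset X$. Let $h\ge v$ be a $C^2$ function on $G$, and put $D:=\{v=h\}$. Then $\theta_h\ge0$ at every point of $D$, and $\one_D\,\theta_v^n\le\one_D\,\theta_h^n$.
\end{lemma}

\begin{proof}
The statement is local. Adding a potential of $\theta$ to $v$ and $h$, we may assume that $\theta=0$ and $G\subset\mathbb C^n$. At $x\in D$, the function $h$ inherits from $v$ the sub-mean value inequality on small complex discs centered at $x$, so $\ddc h(x)\ge0$. Hence, for $\varepsilon>0$, the function $b:=h+\varepsilon|z|^2$ is psh on a neighborhood of $D$. Applying (F2) there with $a:=v+\varepsilon|z|^2\le b$, we get
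\[
\one_D(\ddc v)^n\le\one_D(\ddc a)^n\le\one_D(\ddc h+\varepsilon\,\ddc|z|^2)^n.
\]
Let $\varepsilon\to0$.
\end{proof}

\section{A uniform estimate for the Laplacian}\label{sec-key}

We keep the notation of Section \ref{sec-env} and write $\|\cdot\|_s$ for the norm of $L^s(\mu)$. Define
\[
\Delta u:=\frac{\ddc u\wedge T^{n-1}}{T^n},\qquad
\E(u):=\frac1V\int_U du\wedge\dc u\wedge T^{n-1}.
\]
Thus $\Delta$ is a constant multiple of the Laplace-Beltrami operator of $(U,T)$, and $\E(u)=-\int_U u\,\Delta u\,d\mu$ for $u\in C^\infty_c(U)$. All constants will be expressed in terms of
\[
\Lambda_m:=\sup\big\{\|\psi\|_m:\ \psi\in\PSH(X,\theta),\ \sup\nolimits_X\psi=0\big\},\qquad 1\le m<\infty.
\]
The following estimate is the heart of the paper.

\begin{proposition}\label{pro-key}
Assume that $\Lambda_m<\infty$. Let $\Omega\Subset U$ be an open set with $\mu(\Omega)\le\frac12$. Let $w\ge0$ be a continuous function on $X$ which is $C^2$ in $\Omega$ and vanishes outside $\Omega$. Then
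\[
\|w\|_m\le 20\,n\,\Lambda_m\,\|\Delta w\|_{L^n(\Omega,\mu)}.
\]
\end{proposition}

\begin{proof}
By homogeneity, it suffices to show that $\|w\|_m\le5\Lambda_m$ whenever $\|\Delta w\|_{L^n(\Omega,\mu)}\le\frac1{4n}$. Let $v$ be the envelope of Lemma \ref{le-env}, so that $v\le\varphi-w\le\varphi\le0$. Put
\[
D:=\Omega\cap\{v=\varphi-w\},\qquad E:=U\cap\{v=\varphi\}.
\]
Since $w=0$ outside $\Omega$, Lemma \ref{le-env} gives
\begin{equation}\label{eq-mass}
1\le\frac1V\int_D\theta_v^n+\frac1V\int_E\theta_v^n.
\end{equation}

Apply Lemma \ref{le-contact} on $\Omega$ with $h=\varphi-w$. At points of $D$, the eigenvalues of $\theta_h=T-\ddc w$ with respect to $T$ are non-negative and their mean is $1-\Delta w$, so their product is at most $(1+|\Delta w|)^n$. By Minkowski's inequality,
\[
\frac1V\int_D\theta_v^n\le\int_\Omega(1+|\Delta w|)^n\,d\mu\le\Big(2^{-1/n}+\frac1{4n}\Big)^n\le\frac34.
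\]
The last step holds because $t^{1/n}$ has derivative at least $1/n$ on $[\frac12,\frac34]$. Lemma \ref{le-contact}, applied on $U$ with $h=\varphi$, bounds the second term of \eqref{eq-mass} by $\mu(E)$. Therefore
\[
\mu(E)\ge\frac14.
\]

On $E$ we have $\varphi=v\le\sup_X v\le0$. Hence $\frac14|\sup_X v|\le\|\varphi\|_1\le\Lambda_m$. Finally, $0\le w\le\varphi-v\le-v$ on $U$, so
\[
\|w\|_m\le\|v-\sup\nolimits_X v\|_m+|\sup\nolimits_X v|\le5\Lambda_m.\qedhere
\]
\end{proof}

\section{Sobolev inequalities and diameter estimates}\label{sec-sob}

From now on $T\in\W(X,\omega_X,p,A,B)$, and $\theta$ is the $\omega_X$-harmonic form in its class. Conditions (ii) and (iii) enter only through the next lemma, which is well known.

\begin{lemma}\label{le-Lambda}
There is a constant $C_0=C_0(\omega_X,n,p,A,B)$ such that $\Lambda_m\le C_0\,m$ for all $m\ge1$.
\end{lemma}

\begin{proof}
By (ii), the mass of $T$ is bounded. By Poincar\'e duality, $\{T\}$ therefore lies in a bounded subset of the finite-dimensional space $H^{1,1}(X,\mathbb R)$. So $\theta\le A'\omega_X$ with $A'=A'(\omega_X,A)$. The uniform integrability theorem (\cite[Proposition 2.1]{Ti87}, \cite[Chapter 8]{GZ17}) provides $\alpha,K>0$, depending only on $A'\omega_X$, such that
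\begin{equation}\label{eq-skoda}
\int_X e^{\alpha|\psi|}\,\omega_X^n\le K\quad\text{for all }\psi\in\PSH(X,A'\omega_X)\text{ with }\sup\nolimits_X\psi=0.
\end{equation}
Put $p':=p/(p-1)$. H\"older's inequality and the bound $t^s\le(s/\alpha)^se^{\alpha t}$ for $t\ge0$, with $s=mp'$, give $\int|\psi|^m d\mu\le BK^{1/p'}(mp'/\alpha)^m$.
\end{proof}

Fix $q\in(1,\frac n{n-1})$, and define $m\in(n,\infty)$ and $S$ by
\begin{equation}\label{eq-m}
\frac1m+\frac{q-1}q=\frac1n,\qquad S:=20\,n\,\Lambda_m.
\end{equation}
By Lemma \ref{le-Lambda}, $S$ is bounded in terms of $\omega_X,n,p,A,B,q$.

\begin{proposition}\label{pro-sob}
If $u\ge0$ is locally Lipschitz on $U$ and $\mu(\{u>0\})\le\frac12$, then
\[
\|u\|_{2q}^2\le S\,\E(u).
\]
\end{proposition}

\begin{proof}
First let $\Omega\Subset U$ be a non-empty open set with smooth boundary and $\mu(\Omega)\le\frac12$. Put
\[
\lambda:=\inf\big\{\E(w):\ w\in W^{1,2}_0(\Omega),\ \|w\|_{2q}=1\big\}.
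\]
The metric $T$ is smooth near $\overline\Omega$, and $2q$ is smaller than the critical Sobolev exponent $\frac{2n}{n-1}$ in real dimension $2n$. By the Rellich-Kondrachov theorem, the infimum is attained at some $w$. Replacing $w$ by $|w|$, we may assume $w\ge0$. It is a weak solution of
\[
-\Delta w=\lambda\,w^{2q-1}\quad\text{in }\Omega.
\]
Since the exponent is subcritical, the usual bootstrap with $L^s$ and Schauder estimates shows that $w\in C^2(\overline\Omega)$ and $w=0$ on $\partial\Omega$; see \cite[Section I.2 and Appendix B]{St08}. No uniformity is needed in this step. Extend $w$ by zero. Proposition \ref{pro-key} and H\"older's inequality, with the exponents in \eqref{eq-m}, give
\[
\|w\|_m\le S\lambda\,\|w\cdot w^{2q-2}\|_n\le S\lambda\,\|w\|_m\,\|w\|_{2q}^{2q-2}=S\lambda\,\|w\|_m.
\]
So $S\lambda\ge1$. This is the desired inequality for all functions in $W^{1,2}_0(\Omega)$.

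Now let $u\not\equiv0$ be as in the statement. By truncation and monotone convergence, we may assume that $u$ is bounded. The Lipschitz function $u_k:=\max\{\chi_ku-1/k,\,0\}$ has compact support in the open set $\{u>0\}$. It therefore belongs to $W^{1,2}_0(\Omega)$ for some smoothly bounded $\Omega\Subset\{u>0\}$, and the first part gives
\[
S^{-1/2}\|u_k\|_{2q}\le\E(\chi_ku)^{1/2}\le\E(u)^{1/2}+\|u\|_\infty\,\E(\chi_k)^{1/2}.
\]
By Stokes' formula, \eqref{eq-cutoff} and (F3),
\[
\E(\chi_k)=-\frac1V\int_U\chi_k\,\ddc\chi_k\wedge T^{n-1}\le\frac1{kV}\int_U\omega_X\wedge T^{n-1}\longrightarrow0.
\]
Since $u_k\to u$ pointwise, Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sob}]
Functions that are smooth on $U$, with no condition on their support, are dense in $W^{1,2}_T(X)$. This is the Meyers-Serrin theorem, whose proof by a partition of unity and mollification is valid on any Riemannian manifold. By Fatou's lemma, we may thus assume that $u$ is smooth on $U$.

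Let $c$ be a median of $u$, so that $\{u>c\}$ and $\{u<c\}$ both have $\mu$-measure at most $\frac12$. Proposition \ref{pro-sob} applies to $u_\pm:=\max\{\pm(u-c),0\}$, and yields
\[
\|u-c\|_{2q}^2=\|u_+^2+u_-^2\|_q\le S\,\E(u_+)+S\,\E(u_-)=S\,\E(u).
\]
As $|\overline u-c|\le\|u-c\|_{2q}$, we obtain $\|u-\overline u\|_{2q}^2\le4S\,\E(u)$, which is \eqref{eq-sob1}. As $|\overline u|\le\|u\|_2$, it follows that $\|u\|_{2q}^2\le8S\,\E(u)+2\|u\|_2^2$, which is \eqref{eq-sob2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-diam}]
Put $N:=\frac{2q}{q-1}$ and $R_0:=(2^NS)^{1/2}$. Note that $N>2n$ and $2+N/q=N$. Fix $x\in U$ and let $b(r):=V^{-1}\vol_T(B_T(x,r))$. We claim that for every $R>0$,
\begin{equation}\label{eq-claim}
b(R)\le\tfrac12\quad\Longrightarrow\quad b(R)\ge(R/R_0)^N.
\end{equation}
Assume that $b(R)\le\frac12$. The number $\kappa:=\inf_{0<r\le R}r^{-N}b(r)$ is positive, because $T$ is a smooth metric near $x$ and $N>2n$. For $r\le R$, consider $u:=\max\{r-d_T(x,\cdot),0\}$. It is $1$-Lipschitz, so $du\wedge\dc u\le T$ almost everywhere, and it vanishes outside $B_T(x,r)$. Hence $\E(u)\le b(r)$. Moreover $u\ge r/2$ on $B_T(x,r/2)$. By Proposition \ref{pro-sob},
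\[
S\,b(r)\ge(r/2)^2\,b(r/2)^{1/q}\ge(r/2)^N\kappa^{1/q}.
\]
Dividing by $r^N$ and taking the infimum gives $S\kappa\ge2^{-N}\kappa^{1/q}$, that is, $\kappa\ge R_0^{-N}$. This proves \eqref{eq-claim}.

Taking $R=R_0$ in \eqref{eq-claim} shows that $b(R_0)>\frac12$. So any two balls of radius $R_0$ centered in $U$ intersect, and
\[
\diam(\widehat X,d_T)\le2R_0.
\]
The choice $q=1+\frac1n$ gives a constant $C_1$ as in the statement.

Finally, let $q$ be arbitrary again. For $x\in\widehat X$ and $r>0$, the ball $B_T(x,r)$ contains a ball of radius $r/2$ centered in $U$. By \eqref{eq-claim},
\begin{equation}\label{eq-vol}
\frac{\vol_T(B_T(x,r))}{V}\ge\min\Big\{\frac12,\Big(\frac r{2R_0}\Big)^N\Big\}.
\end{equation}
If $r\le\diam(\widehat X,d_T)\le2R_0$, the right-hand side is at least $\frac12(2R_0)^{-N}r^N$. Since $R_0$ is bounded in terms of $\omega_X,n,p,A,B,q$, the theorem follows.
\end{proof}

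\section{The \texorpdfstring{$L^1\log L^p$}{L1 log Lp}-condition and optimal exponents}\label{sec-ent}

The explicit constant in \eqref{eq-m} has two further consequences. The first is proved in \cite[Section 8]{NV24} for currents with minimal singularities, $n\ge2$ and $q<\frac{np}{np-p+n}$. The endpoint exponent was reached for smooth K\"ahler metrics in \cite{ZZ26a}.

\begin{corollary}
Let $p>n$, and replace the $L^p$ bound in {\rm(iii)} by $\int_X f_T|\log f_T|^p\,\omega_X^n\le B$. Then the conclusions of Theorems \ref{th-diam} and \ref{th-sob} hold for $1<q\le\frac{np}{np-p+n}$.
\end{corollary}

\begin{proof}
These values of $q$ correspond to $n<m\le p$ in \eqref{eq-m}, so it suffices to bound $\Lambda_p$; the constant $C_1$ is then obtained with $m=p$. Let $\psi$ be as in \eqref{eq-skoda}, an estimate which uses only (ii). Separating the cases $f_T\ge e^{\alpha|\psi|/2}$ and $f_T<e^{\alpha|\psi|/2}$, we get
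\[
|\psi|^pf_T\le(2/\alpha)^pf_T|\log f_T|^p+|\psi|^pe^{\alpha|\psi|/2}.
\]
The integral of the right-hand side against $\omega_X^n$ is uniformly bounded by \eqref{eq-skoda}.
\end{proof}

For smooth K\"ahler metrics, the second consequence is due to Zhang and Zhang \cite{ZZ26b}, who also show that the power of the logarithm cannot be lowered when $n\ge2$.

\begin{corollary}
There is a constant $c=c(\omega_X,n,p,A,B)>0$ such that
\[
\frac{\vol_T(B_T(x,r))}{V_T}\ge c\,\frac{r^{2n}}{\log^n(e/r)}
\]
for all $T\in\W(X,\omega_X,p,A,B)$, $x\in\widehat X$ and $0<r\le1$.
\end{corollary}

\begin{proof}
Choose $q$ so that $m=2n\log(e/r)$ in \eqref{eq-m}. Then $N=2n+\varepsilon$, where $\varepsilon=\frac{2n^2}{m-n}\le\frac{4n^2}m\le2n$. By Lemma \ref{le-Lambda}, $2R_0\le C\sqrt m$ for a constant $C=C(\omega_X,n,p,A,B)\ge1$. The quantity $\varepsilon\log(C\sqrt m/r)$ is bounded independently of $r$. So $(r/(2R_0))^N$ is at least a uniform positive multiple of $r^{2n}m^{-n}$, and \eqref{eq-vol} gives the result.
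\end{proof}

\end{document}
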